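# Optimal inference for the partial autocorrelation function of locally stationary time series: detection boundaries and order recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partial autocorrelation function (PACF) is used to decide whether a lag matters, whether a series is white noise, and what order an autoregression should have. For locally stationary series, we determine how small a PACF can be detected. The series may be nonlinear, its physical dependence decays like $k^{-\tau}$, and its covariances have Hölder smoothness $d$ in time. First, for all $p\ge0$, $d>0$ and $\tau>1$, we find the minimax separation rates of the significance test at lag $p+1$ and of the Portmanteau test of a time-varying AR($p$) model. For a single lag, the boundary for $\int\rho_j^2$ is $\max\{n^{-4d/(4d+1)},n^{-2d\tau/(2d+\tau)}\}$. The second term arises because a stationary, short-memory white noise can imitate a time-varying PACF. Second, for $\tau>5/2$ we construct a PACF plot that is valid at all lags simultaneously and needs no bootstrap, smoothness index or bound on the order. It recovers the order $p$ once $\int\rho_p^2$ exceeds a constant times $\{\sqrt{\log(p\log n)}/n\}^{4d/(4d+1)}$. This threshold is optimal, including the logarithm.

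## 1. Introduction

The PACF is the standard device for identifying a stationary autoregression (Brockwell & Davis, 1991). When the dynamics drift over time (Dahlhaus, 2012), it becomes a family of curves $\rho_j(t)$. Killick et al. (2020) estimated these curves by wavelet and windowing methods. Ding & Zhou (2024) characterized them in the time domain, and proposed a significance test, a Portmanteau test and an estimator of the order. Three questions remain. How small a PACF can any method detect? Does nonlinear dependence change the answer? Can all lags be inspected at once without losing power?

For Gaussian white noise models, the optimal testing rates are due to Ingster (1993), and the price of unknown smoothness to Spokoiny (1996). For stationary series, Shao (2011) and Guay et al. (2013) studied white noise tests under unknown dependence, and Jirak (2012) gave simultaneous bands for Yule–Walker estimators. For locally stationary series, related tests were developed by Sergides & Paparoditis (2009), Ding & Zhou (2020, 2023) and Bücher et al. (2020). Zhou (2014) attained Ingster's rate in time-varying regression with dependent errors, and Butucea et al. (2024) proved white noise equivalence for sufficiently smooth Gaussian series.

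The theory of Ding & Zhou (2024) assumes $\tau>4.5$ and about $n^a$ basis functions with $da>2$. The separation it guarantees at a single lag is therefore no smaller than $n^{-1+1/d}$, and their order estimator is not analysed. We know of no earlier work that identifies the detection boundary for these hypotheses.

We answer the three questions as follows.

First, we find the detection boundary of both tests, at every fixed order and for all $d>0$ and $\tau>1$ (Theorem 4.1). For the white noise hypothesis, four moments suffice.

Second, the boundary has a phase transition. On one side it is of Ingster's type. On the other it is polynomially slower, because no procedure can exploit windows shorter than $n^{1/(2\tau-1)}$. The obstruction is an exactly uncorrelated stationary process, and it disappears for Gaussian series (Theorem 4.2).

Third, we give a PACF plot, built from ordinary sample PACFs of short segments, that controls the familywise error over all lags. It recovers the order at the optimal signal strength (Theorems 4.4 and 4.5).

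Section 2 formulates the problems, Section 3 gives the procedures and Section 4 states the results. The proofs are in Appendix A.

**Conventions.** We write $\|\cdot\|_v$ for the $L^v$ norm, $|\cdot|$ and $|\cdot|_1$ for the $\ell^2$ and $\ell^1$ norms, and $\|\cdot\|_{\rm op}$ and $\|\cdot\|_F$ for the operator and Frobenius norms. For a random vector, $\|Y\|_v=\||Y|\|_v$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the fixed parameters of the model, and $n$ is taken large. The Hölder ball $\mathcal H(d,L)$ consists of the Hilbert-space-valued functions on $[0,1]$ whose derivatives up to order $k=\lceil d\rceil-1$ are bounded by $L$, the $k$th being $(d-k)$-Hölder with constant $L$.

## 2. Characterization of the testing problems

Let $\eta_i$ be i.i.d. random elements and $\mathcal F_i=(\dots,\eta_{i-1},\eta_i)$. Following Wu (2005) and Zhou & Wu (2009), we observe
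$$x_i=G(i/n,\mathcal F_i),\qquad 1\le i\le n,$$
where $G$ may depend on $n$. The stationary process $x_i(t)=G(t,\mathcal F_i)$ has autocovariances $\gamma(t,k)$ and PACF $\rho_j(t)$. This is the local PACF of Ding & Zhou (2024).

**Definition 2.1.** Fix $q$ and $L$. For $d>0$ and $\tau>1$, put $d_0=\min(d,1)$. The class $\mathcal P(d,\tau)$ consists of the series such that, for all $s,t\in[0,1]$:

1. $\mathbb Ex_0(t)=0$, $\|x_0(t)\|_q\le L$ and $\|x_0(t)-x_0(s)\|_q\le L|t-s|^{d_0}$.
2. Replacing $\eta_0$ by an independent copy changes $x_k(t)$ by at most $\delta(k)=L(1+k)^{-\tau}$ in $L^q$, for $k\ge0$. We set $\delta(k)=0$ for $k<0$.
3. $f(t,\omega)=\sum_k\gamma(t,k)e^{\mathrm ik\omega}\ge1/L$ for all $\omega$.
4. The $\ell^2$-valued map $t\mapsto(\gamma(t,k))_{k\ge0}$ lies in $\mathcal H(d,L)$.

Ding & Zhou (2024) impose the analogue of condition 4 in the stronger $\ell^1$ norm.

Fix $p\ge0$. The significance and Portmanteau problems test whether
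$$D_1=\int_0^1\rho_{p+1}(t)^2\,dt\qquad\text{or}\qquad D_2=\sum_{j>p}\int_0^1\rho_j(t)^2\,dt$$
vanishes. The hypothesis $D_2=0$ says that the series is locally AR($p$) with unknown coefficient curves and uncorrelated, possibly dependent, innovations. For $p=0$ it is the white noise hypothesis. For $D\in\{D_1,D_2\}$, the minimax error at separation $\epsilon$ is
$$\mathcal R_n(\epsilon)=\inf_\phi\Big\{\sup_{D(P)=0}P(\phi=1)+\sup_{D(P)\ge\epsilon}P(\phi=0)\Big\},$$
where $\phi$ ranges over tests and $P$ over $\mathcal P(d,\tau)$.

Determinants eliminate the unknown coefficients, as in the corner method of Beguin et al. (1980). Define
$$g_j(t)=(\gamma(t,j),\gamma(t,j-1),\dots,\gamma(t,j-p))^{\top},\qquad m_j(t)=\det[g_j(t),g_1(t),\dots,g_p(t)].$$

**Lemma 2.2.** *The following hold uniformly over $\mathcal P(d,\tau)$ and $t$.*

1. *$m_{p+1}^2\asymp\rho_{p+1}^2$ and $\sum_{j>p}m_j^2\asymp\sum_{j>p}\rho_j^2$.*
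2. *$(m_j)_{j>p}\in\mathcal H(d,C)$ for a constant $C$, and $\sum_{j>p+h}m_j^2\lesssim h^{1-2\tau}$.*
3. *$\sum_{j\ge h}\rho_j^2\lesssim(\log h/h)^{2\tau-1}$ for $h\ge2$.*

## 3. Inference procedures

Given an integer $c$, let $N=\lfloor n/(8c)\rfloor$. For $1\le b\le c$, the $b$th *cell* consists of the $8N$ indices following $\lfloor(b-1)n/c\rfloor$. Its rescaled times lie in $I_b=[(b-1)/c,b/c]$. Each cell is split into two *halves* of length $4N$.

Both procedures compute estimates $Y_b$ and $Y_b'$ on the two halves and add up their products. This removes the squared noise without estimating a long-run variance. Kim & Ramdas (2024) use related cross-products for independent data.

### 3.1 Tests at a fixed order

Let $1\le h\le N/2$, $M=\lceil h^{1/4}N^{1/2}\rceil$ and $X_i=(x_i,\dots,x_{i-p})^\top$. Define
$$\hat g_{i,\nu}=\frac1M\sum_{l=i+2\nu M+1}^{i+(2\nu+1)M}X_lx_{l-\nu},\qquad u_i=\det[X_i,\hat g_{i,1},\dots,\hat g_{i,p}].$$
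The columns come from separated stretches of time, so $u_ix_{i-j}$ is nearly unbiased for $m_j(i/n)$. When $p=0$, $u_i=x_i$.

For a half $(i_0,i_0+4N]$, put $\mathcal A=(i_0+2N,i_0+3N]$ and
$$Y=\frac1N\sum_{i\in\mathcal A}u_i\,(x_{i-p-1},\dots,x_{i-p-h})^\top.$$
For large $N$, this uses only observations in $(i_0+N,i_0+4N]$. The test statistic is
$$T=\frac1c\sum_{b=1}^c\langle Y_b,Y_b'\rangle.\tag{3.1}$$

### 3.2 A simultaneous PACF plot

**Algorithm 1.**

**Inputs:** the series and a level $\alpha\in[1/\log n,1/2]$.

**Step one.** Let $\mathcal C$ be the set of powers of two in $[\exp\sqrt{\log n},\,n^{2/5}]$. For $c\in\mathcal C$, set
$$s_c=\sqrt c/n,\qquad M_c=\lfloor s_c^{-3/4}/8\rfloor,\qquad J_c=s_c^{-1/4}/\log^2n.$$
Then $M_c\le N$. Cut from each half $\lfloor 2N/M_c\rfloor$ consecutive *stretches* of length $2M_c$. Call the last $M_c$ indices of a stretch a *segment*.

**Step two.** On each segment compute $\hat\gamma_k=M_c^{-1}\sum x_ix_{i-k}$, summing over pairs inside the segment. For $j\le J_c$, let $W_j\in[-1,1]$ be the resulting Yule–Walker sample PACF, with $W_j=0$ if the segment is identically zero. Let $Y_{b,j}$ and $Y'_{b,j}$ be the averages of $W_j$ over the two halves of cell $b$.

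**Step three.** With $U_{b,j}=Y_{b,j}Y'_{b,j}$ and $\Phi$ the standard normal distribution function, compute
$$Z_{j,c}=\frac{\sum_bU_{b,j}}{\{\sum_bU_{b,j}^2+c/(N\log n)^2\}^{1/2}},\qquad z_j=\Phi^{-1}\Big(1-\frac{\alpha}{2|\mathcal C|j(j+1)}\Big).$$

**Output:** the significant lags $\widehat{\mathcal J}=\{j:Z_{j,c}>z_j\text{ for some }c\in\mathcal C\text{ with }j\le J_c\}$, and the order $\hat p=\max(\widehat{\mathcal J}\cup\{0\})$.

The rule for $\hat p$ is the one suggested by Ding & Zhou (2024), applied to different tests. Self-normalization over separated blocks follows Chen et al. (2016).

## 4. Theoretical analysis

Throughout, $L$ exceeds a constant depending only on the other fixed parameters. This is needed only so that the class contains the processes used in the lower bounds.

### 4.1 The detection boundary

Put $\beta=0$ for $D_1$ and $\beta=1/(2\tau-1)$ for $D_2$. Define
$$\kappa_1=\frac{4d}{4d+2\beta d+1},\qquad\kappa_2=\frac{2d\tau}{2d+\beta d+\tau},\qquad r_n=n^{-\min(\kappa_1,\kappa_2)}.$$

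**Theorem 4.1.** *Let $p\ge0$, $d>0$, $\tau>1$, $q\ge4(p+1)$, $D\in\{D_1,D_2\}$ and $\alpha\in(0,1)$.*

1. *There is $K$ such that $\limsup_n\mathcal R_n(Kr_n)\le\alpha$. This is achieved by rejecting when $T>\sqrt K\,r_n$, with $c=\lceil r_n^{-1/(2d)}\rceil$ and $h=\lceil r_n^{-\beta}\rceil$.*
2. *There is $K'>0$ such that $\liminf_n\mathcal R_n(K'r_n)\ge1-\alpha$.*
3. *Suppose $\kappa_2<\kappa_1$. Then there is $K'>0$ with the following property. For each large $n$, the class contains a strictly stationary, exactly uncorrelated process whose law on $n$ observations is within $o(1)$, in total variation, of a mixture of Gaussian members of the class with $D\ge K'r_n$.*

**Theorem 4.2.** *Let $p=0$, $d\ge1/2$, $\tau>1$ and $q\ge4$. If both hypotheses are restricted to Gaussian series, then parts 1 and 2 of Theorem 4.1 hold with $n^{-\kappa_1}$ in place of $r_n$.*

**Remark 4.3.** First, the slow regime $\kappa_2<\kappa_1$ occurs exactly when
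$$d<\frac{\tau}{2(2+\beta)(\tau-1)}.$$
Every smoothness level falls in it when $\tau$ is close enough to one. For a single lag with $d=1/2$ and $\tau=3/2$, the boundary is $n^{-3/5}$, against $n^{-2/3}$ for Gaussian series at lag one.

Second, the transition reflects a limit on time resolution. With windows of length $N$, the sampling error is $\sqrt{h/(nN)}$, while unknown dependence can contribute $\sqrt h\,N^{-\tau}$. The latter dominates when $N<n^{1/(2\tau-1)}$. By part 3, no bootstrap or Gaussian approximation can remove this term: any test that is uniformly consistent against those Gaussian alternatives has size tending to one.

Third, the single-lag exponent $2d\tau/(2d+\tau)$ has the form found by Hall & Hart (1990) for estimation under long memory, $\tau<1$. Here it appears in testing under short memory. As $\tau\downarrow1$ it tends to the estimation exponent $2d/(2d+1)$. This agrees with the finding of Marteau & Sapatinas (2016) for sequence models with arbitrarily dependent noise.

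### 4.2 Simultaneous inference and order recovery

Define
$$\Lambda_j=\log(j\log n),\qquad r_{n,j}(d)=\big(\sqrt{\Lambda_j}/n\big)^{4d/(4d+1)}.$$

**Theorem 4.4.** *Let $\tau>5/2$, $q\ge24$ and $d_2\ge1$. There is $K$ such that the following hold uniformly over $P\in\mathcal P(1,\tau)$.*

1. *$P(\widehat{\mathcal J}\text{ contains some }j\text{ with }\rho_j\equiv0)\le\alpha+o(1)$.*
2. *$P(j\in\widehat{\mathcal J})\to1$, uniformly over all lags $j$ such that, for some $d\in[1,d_2]$,*
$$\rho_j\in\mathcal H(d,L)\quad\text{and}\quad\int_0^1\rho_j^2\ge Kr_{n,j}(d).\tag{4.1}$$
3. *Take $\alpha=1/\log n$. Suppose that $\rho_j\equiv0$ for all $j>p$, and that either $p=0$ or lag $p$ satisfies (4.1). Then $P(\hat p=p)\to1$, uniformly in $p$.*

**Theorem 4.5.** *Let $\tau>5/2$, $1\le d_1<d_2$, $\alpha\in(0,1)$, and let $J=J_n$ be an integer in $[1,n^{1/(3\tau)}]$. There is $K'>0$ such that, for large $n$, every test has error sum at least $1-\alpha$ between a Gaussian white noise and the following alternative.*

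*The alternative consists of the Gaussian members of $\mathcal P(1,\tau)$ that have a single nonzero PACF $\rho_j$, where $J\le j<2J$, and satisfy (4.1) with $K'$ in place of $K$ for some $d\in[d_1,d_2]$.*

**Remark 4.6.** Theorem 4.5 shows that no estimator can separate order $0$ from order $j$ below the threshold of Theorem 4.4. The factor $\Lambda_j$ pays for the unknown smoothness through $\log\log n$ and for the unknown lag through $\log j$.

Our results concern rates, not exact constants. Theorem 4.1 treats fixed $p$ and known $(d,\tau)$. The cut-offs in Algorithm 1 are chosen for the asymptotic theory, and we have not studied their finite-sample behaviour.

## A. Technical proofs

### A.1 Preliminaries

For a function $F$ of the innovations, let $\theta_{v,l}(F)$ be the $L^v$ norm of the change caused by resampling $\eta_l$. Let $F^*$ result from resampling all $\eta_l$ with $l\le i_0$. Martingale decomposition and Burkholder's inequality (Wu, 2005) give, for $v\ge2$,
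$$\begin{gathered}\|F-\mathbb EF\|_v^2\lesssim\sum_l\theta_{v,l}(F)^2,\qquad\|F-F^*\|_v^2\lesssim\sum_{l\le i_0}\theta_{v,l}(F)^2,\\|\operatorname{Cov}(F,F')|\le\sum_l\theta_{2,l}(F)\theta_{2,l}(F').\end{gathered}\tag{A.1}$$
With Young's inequality and duality, this gives
$$|\operatorname{Cov}(x_i,x_k)|\lesssim(1+|i-k|)^{-\tau},\quad\Big\|\sum_ia_ix_i\Big\|_q\lesssim|a|,\quad\sum_i(\mathbb EFx_i)^2\lesssim\|F\|_2^2.\tag{A.2}$$
The same holds for $x_i(t)$, so $f$ is bounded above. We also use the bound of Devroye et al. (2018):
$$\mathrm{TV}\{N(0,\Sigma_1),N(0,\Sigma_2)\}\lesssim\|\Sigma_1-\Sigma_2\|_F\qquad\text{if }\Sigma_1\succeq I.\tag{A.3}$$

**Lemma A.1.** *Let $m\in\mathcal H(d,C)$ and $S=\int|m|^2$. Let $\bar m_b,\bar m_b'$ be averages of values of $m$ on $I_b$. Then*
$$\frac1c\sum_b\sup_{I_b}|m|^2\lesssim S+c^{-2d},\qquad\frac1c\sum_b\langle\bar m_b,\bar m_b'\rangle\ge\frac S2-O(c^{-2d}),\qquad\sup|m|^2\lesssim S^{2d/(2d+1)}.$$

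*Proof.* On an interval $I$ of length $\ell$, $m$ is a polynomial of bounded degree plus $O(\ell^d)$. Equivalence of norms on polynomials gives, for $t,t'\in I$,
$$|m(t)|^2\lesssim\frac1\ell\int_I|m|^2+\ell^{2d},\qquad|m(t)-m(t')|^2\lesssim\frac{|t-t'|^2}{\ell^3}\int_I|m|^2+\ell^{2d}.$$
Taking $\ell=1/c$ and $\ell=\min\{1,S^{1/(2d+1)}\}$ proves the first and third claims.

For the second, let $o_b$ be the oscillation of $m$ on $I_b$. Group the $I_b$ into runs of between $k$ and $2k$ intervals; the claim is trivial if $c<k$. Then $c^{-1}\sum_bo_b^2\lesssim k^{-2}S+(k/c)^{2d}$. Also $\langle\bar m_b,\bar m_b'\rangle\ge\frac34|m(t)|^2-5o_b^2$ for $t\in I_b$. Integrate, and take $k$ to be a large constant. ∎

### A.2 Proof of Lemma 2.2

Fix $t$. Let $e=x_0(t)-\sum_{k\le p}\phi_kx_{-k}(t)$ be the order $p$ prediction error, and let $\Gamma_p$ be the $p\times p$ autocovariance matrix. The order $j$ prediction variances $\sigma_j^2$ are bounded above and below.

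The linear form $y\mapsto\det[y,g_1,\dots,g_p]$ vanishes at $g_1,\dots,g_p$, and its coefficient of $y_0$ is $\det\Gamma_p$. By the Yule–Walker equations it equals $\det\Gamma_p\,(y_0-\sum_k\phi_ky_k)$. Hence
$$m_j=\det\Gamma_p\cdot\mathbb E\{e\,x_{-j}(t)\},\qquad m_{p+1}=\det\Gamma_p\cdot\sigma_p^2\rho_{p+1}.$$
Since $f\asymp1$, the $x_{-j}(t)$ form a Riesz sequence. Thus $\sum_{j>p}m_j^2$ is comparable to the squared norm of the projection of $e$ on the past. That squared norm is $\sigma_p^2-\sigma_\infty^2=\sum_{j>p}\sigma_{j-1}^2\rho_j^2$, which proves part 1.

Part 2 holds because $m_j$ is a combination of $\gamma(t,j),\dots,\gamma(t,j-p)$ whose coefficients are fixed polynomials in $\gamma(t,0),\dots,\gamma(t,p)$.

For part 3 we approximate $1/f$ by a polynomial, as in Demko et al. (1984). We may take $h$ large. Let $\ell=\lceil C\log h\rceil$, and let $f_k$ be the Fourier sum of $f$ of degree $k=\lfloor h/\ell\rfloor$. Then $1/(2L)\le f_k\le C_0$ for a constant $C_0$. The trigonometric polynomial
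$$Q=C_0^{-1}\sum_{l<\ell}(1-f_k/C_0)^l$$
has degree less than $h$ and satisfies $Q\asymp1$. Moreover $fQ-1=(f-f_k)Q-(1-f_k/C_0)^\ell$. For large $C$, its $L^2$ norm is therefore $O\{(\log h/h)^{\tau-1/2}\}$.

Use the Fejér–Riesz factor of $Q$ as a prediction filter and apply Kolmogorov's formula. With integrals against $d\omega/2\pi$,
$$\sum_{j\ge h}\rho_j^2\le\log\frac{\sigma_{h-1}^2}{\sigma_\infty^2}\le\log\int fQ-\int\log(fQ)\le\int\{fQ-1-\log(fQ)\}\lesssim\int(fQ-1)^2.\qquad∎$$

### A.3 Proof of Theorem 4.1, part 1

For each half $(i_0,i_0+4N]$, form starred variables by replacing all $\eta_l$, $l\le i_0$, with an independent copy specific to that half. The starred halves are independent. Each is also independent of all earlier unstarred data. Write $m=(m_{p+1},\dots,m_{p+h})$ and $\bar m=N^{-1}\sum_{i\in\mathcal A}m(i/n)$.

**Lemma A.2.** *For $h\le N/2$, $N$ large, and the statistics $Y,Y'$ of one cell:*

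1. *$|\mathbb EY-\bar m|\lesssim\Delta:=\sqrt h\,M^{-\tau}+\{(M+h)/n\}^{d_0}$.*
2. *$\operatorname{Var}(a^\top Y)\lesssim|a|^2/N$ for all $a\in\mathbb R^h$.*
3. *$\mathbb E|\langle Y,Y'\rangle-\langle Y^*,Y'^*\rangle|\lesssim N^{1/2-\tau}\big(|\mathbb EY|+|\mathbb EY'|+\sqrt{h/N}\big)$.*

*Proof.* Put $v=q/(2p+1)$, so that $1/v+1/q\le1/2$. Hölder's inequality gives $\|u_i\|_v\lesssim1$ and $\theta_{v,l}(u_i)\le\delta^u(i-l)$. Here $\sum_{k\in\mathbb Z}\delta^u(k)\lesssim1$, and $\delta^u(k)\lesssim(1+k)^{-\tau}$ for $k\ge0$.

*Part 1.* Each term of $u_i$ or $u_ix_{i-j}$ is a product $F_0F_1\cdots F_p$, where $F_\nu$ is a coordinate of $\hat g_{i,\nu}$ for $\nu\ge1$. The product $F_0\cdots F_{\nu-1}$ depends only on $\eta_l$ with $l\le i+(2\nu-1)M$, and its coefficients $\theta_{2,l}$ have a bounded sum. For those $l$, $\theta_{2,l}(F_\nu)\lesssim M^{-\tau}$. The covariance bound in (A.1), applied $p$ times, gives
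$$\mathbb Eu_i=O(M^{-\tau}),\qquad\mathbb Eu_ix_{i-j}=\det[\mathbb EX_ix_{i-j},\mathbb E\hat g_{i,1},\dots,\mathbb E\hat g_{i,p}]+O(M^{-\tau}).$$
With $t=i/n$, we have $\mathbb E\hat g_{i,\nu}=g_\nu(t)+O\{(M/n)^{d_0}\}$. For $0\le k\le p$, the $k$th coordinate of $\mathbb EX_ix_{i-j}-g_j(t)$ is
$$\mathbb E\{x_{i-k}-x_{i-k}(t)\}x_{i-j}+\mathbb E\,x_{i-k}(t)\{x_{i-j}-x_{i-j}(t)\}.$$
By (A.2), the first term has $\ell^2$ norm $O(n^{-d_0})$ over $j$. Conditioning on $\mathcal F_{i-j}$ shows that the second is $O\{j^{1/2-\tau}(j/n)^{d_0}\}$, with $\ell^2$ norm $O\{(h/n)^{d_0}\}$. Since $\sum_j|g_j|^2\lesssim1$, part 1 follows.

*Part 2.* Index $a$ by $p<j\le p+h$. By (A.1), (A.2) and $\sqrt h\,M^{-\tau}\le1$,
$$\Big\|\sum_ja_jx_{i-j}\Big\|_q\lesssim|a|,\qquad\Big\|\sum_ja_ju_{k+j}1_{\mathcal A}(k+j)\Big\|_v\lesssim|a|.\tag{A.4}$$
For any resampled version of the data, marked by tildes,
$$Na^\top(Y-\tilde Y)=\sum_{i\in\mathcal A}(u_i-\tilde u_i)\sum_ja_j\tilde x_{i-j}+\sum_k(x_k-\tilde x_k)\sum_ja_ju_{k+j}1_{\mathcal A}(k+j),\tag{A.5}$$
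where $k$ ranges over at most $2N$ indices. Hence
$$N\theta_{2,l}(a^\top Y)\lesssim|a|\Big\{\sum_{i\in\mathcal A}\delta^u(i-l)+\sum_k\delta(k-l)\Big\}.$$
The right side has $\ell^2$ norm $O(|a|\sqrt N)$ over $l$. This proves part 2 and gives $\|Y\|_2\lesssim|\mathbb EY|+\sqrt{h/N}$.

*Part 3.* By (A.1), $\|u_i-u_i^*\|_v$ and $\|x_k-x_k^*\|_q$ are $O(N^{1/2-\tau})$ for all indices used. So (A.5) gives $\|a^\top(Y-Y^*)\|_2\lesssim N^{1/2-\tau}|a|$. Since $Y'^*$ is independent of $(Y,Y^*)$,
$$\mathbb E|\langle Y-Y^*,Y'^*\rangle|\lesssim N^{1/2-\tau}\|Y'\|_2.$$
In the remaining term $\langle Y,Y'-Y'^*\rangle$, expand
$$ux-u^*x^*=(u-u^*)x^*+u^*(x-x^*)+(u-u^*)(x-x^*).$$
For the first two pieces, sum over $j$ as in (A.5). The vector $Y$ is independent of the starred data of the second half, so (A.4) applies conditionally with $a=Y$. Each piece contributes $O(N^{1/2-\tau}\|Y\|_2)$. By Hölder's inequality the third contributes $O(\sqrt h\,N^{1-2\tau}\|Y\|_2)$, which is no larger because $h\le N$. ∎

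Now write $r=r_n$ and take $c,h$ as in the theorem. The definitions of $\kappa_1$ and $\kappa_2$ give
$$c^{-2d}\asymp r,\qquad\sqrt{ch}/n\lesssim r,\qquad\sqrt h\,(n/c)^{-\tau}\lesssim r.\tag{A.6}$$
The second relation is an equivalence if $\kappa_1\le\kappa_2$, and the third is an equivalence otherwise. The third implies $N\gtrsim r^{-(1+\beta/2)/\tau}$. So $N$ grows polynomially, and $h=o(N)$ because $\beta(\tau-1/2)<1$.

We check that $\Delta^2\lesssim r$. First, $hM^{-2\tau}\le\sqrt h\,N^{-\tau}\lesssim r$. If $d\le1$, then $\{(M+h)/n\}^{2d}\lesssim c^{-2d}$. If $d>1$, then $(M/n)^2\lesssim\sqrt h/n\lesssim r$. In that case also $h^{3/2}\lesssim\sqrt h/r\lesssim n$, so $(h/n)^2\lesssim r$.

Let $S=\int|m|^2$, $\mu_b=\mathbb EY_b$ and $\mu_b'=\mathbb EY_b'$. Let $T^*$ be (3.1) computed from the starred vectors. Lemmas A.1 and A.2 give $c^{-1}\sum_b(|\mu_b|^2+|\mu_b'|^2)\lesssim S+r$ and
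$$\mathbb ET^*=\frac1c\sum_b\langle\mu_b,\mu_b'\rangle\ge\frac S2-O\big(\sqrt{r(S+r)}\big),\tag{A.7}$$
with $|\mathbb ET^*|\lesssim r$ when $S=0$. By independence,
$$\operatorname{Var}T^*\lesssim\frac{h}{cN^2}+\frac{S+r}{cN}\lesssim r(S+r).$$
By part 3 of Lemma A.2 and $N^{1-2\tau}\le N^{-\tau}\lesssim r$, we have $\mathbb E|T-T^*|\lesssim\sqrt{r(S+r)}$.

Under the null $S=0$, so $\mathbb E|T|\lesssim r$. If $D\ge Kr$ with $K$ large, Lemma 2.2 gives $S\gtrsim Kr$, and then $P(T\le S/4)\lesssim\sqrt{r/S}$. Both error probabilities are thus $O(K^{-1/2})$. ∎

### A.4 Proof of Theorem 4.1, parts 2 and 3

Keep $r,c,h$ as above, but in this subsection put $N=n/c$. Let $\eta_i=(w_i,z_i,z_i')$ have independent standard normal coordinates. Set
$$H=\{p+h,\dots,p+2h-1\},\qquad\lambda^2=\varepsilon r/h,\qquad0<\varepsilon\le1.$$
Then $\lambda\lesssim h^{-\tau}$ and $\lambda h\to0$. By (A.6), $\lambda^2N\lesssim\max\{(ch)^{-1/2},N^{1-\tau}\}$, which is polynomially small.

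**Step one: the alternatives.** Choose a real Schwartz function $\psi$ with $\int\psi^2=1$ and Fourier transform supported in $(-\pi,\pi)$. Poisson summation gives
$$\sum_k\psi(s-k)\psi(s'-k)=\Psi(s-s'),$$
where $\Psi$ is Schwartz and $\Psi(0)=1$. Let $\xi_{jk}$ be i.i.d. bounded variables whose first $2m_0-1$ moments are standard normal, as provided by Gauss–Hermite quadrature. The constant $m_0\ge2$ is chosen in step two. Define
$$a_j(t)=\lambda\sum_{k\in\mathbb Z}\xi_{jk}\psi(ct-k),\qquad G(t,\mathcal F_i)=w_i+z_i+z_i'+\sum_{j\in H}a_j(t)w_{i-j}.\tag{A.8}$$
For each value of $\xi$ this series is Gaussian, with $f\ge2$. With $a_k=0$ outside $H$,
$$\gamma(t,k)=3\cdot1_{k=0}+a_k(t)+\sum_ja_j(t)a_{j+k}(t),\qquad k\ge0.$$
Condition 2 of Definition 2.1 holds because $|a_j|\lesssim h^{-\tau}$. The $k$th derivative of $a=(a_j)$ is $O(\sqrt r\,c^k)$ in $\ell^2$ and $O(\lambda hc^k)$ in $\ell^1$. Leibniz's rule, Young's inequality and $\sqrt r\,c^d\lesssim1$ then give conditions 1 and 4.

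For $k\in H$ we have $\gamma(t,k)=a_k(t)$. The coefficients $\phi_1,\dots,\phi_p$ are $o(1)$, and $(\gamma(t,k))_{k\ge1}$ has norm $O(|a(t)|)$. Therefore $\sum_{k\in H}m_k^2\gtrsim|a|^2$, and Lemma 2.2 gives $D\gtrsim\int|a|^2$.

The last integral has mean $\varepsilon r$. It is $\lambda^2$ times a sum of $h$ independent quadratic forms in $\xi$, each with a positive semidefinite matrix of trace one and operator norm $O(1/c)$. Its relative variance is thus $O\{1/(ch)\}$. Hence $D\gtrsim\varepsilon r$ with prior probability tending to one, and conditioning the prior on this event changes the mixture by $o(1)$.

**Step two: a conditionally Gaussian mixture.** Given $w$, the vector $(x_i-w_i)_{i\le n}$ is $N(0,2I)$ noise plus $\sum_{j,k}\xi_{jk}V_{jk}$, where
$$V_{jk}=\lambda\big(\psi(i/N-k)w_{i-j}\big)_{i\le n}.$$
Replace the $\xi_{jk}$ by standard normals one at a time. By Taylor expansion of the shifted normal density in $L^1$, each replacement costs $O(|V_{jk}|^{2m_0})$ in total variation. The total expected cost is
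$$O\{(\lambda^2N)^{m_0-1}\lambda^2hn\},$$
which is $o(1)$ for large $m_0$. So the mixture is within $o(1)$ of the law $\mathbb Q$ under which, given $w$,
$$x-w\sim N(0,2I+A),\qquad A_{ii'}=\lambda^2\Psi\Big(\frac{i-i'}N\Big)\sum_{j\in H}w_{i-j}w_{i'-j}.\tag{A.9}$$

**Step three: the case $\kappa_1\le\kappa_2$.** For $i\ne i'$, the sum in (A.9) has second moment $h$. Hence the $n\times n$ matrix $A$ satisfies
$$\mathbb E\|A\|_F^2\lesssim\lambda^4(nh^2+nNh)\lesssim\varepsilon^2r^2n^2/(ch)\asymp\varepsilon^2.$$
By (A.3), $\mathbb Q$ is within $O(\varepsilon)$ of the white noise $w+z+z'$. Taking $\varepsilon$ small proves part 2 in this case.

**Step four: the case $\kappa_2<\kappa_1$.** Take $\varepsilon=1$, so that $\lambda^2\sqrt h\asymp N^{-\tau}$. Regard $A$ as a matrix indexed by $\mathbb Z^2$. Then (A.9) describes a stationary uncorrelated process. We must approximate it by a causal white noise that satisfies condition 2.

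Define
$$\begin{gathered}\pi(u)=(1+|u|/N)^{-\tau},\qquad\omega(u)=\lambda^2\sqrt h\,\{\sqrt h\,1_{u=0}+\pi(u)\},\qquad\varrho=\lambda^2\sqrt h\,N\asymp N^{1-\tau},\\\Omega_l(i,i')=\lambda^2\big\{\pi(i-i')(\chi_i+\chi_{i'})+(h/N)\,\pi(i-l)\pi(i'-l)\big\},\qquad\chi_i=1_{i-l\in H}.\end{gathered}$$
We have $\pi*\pi\lesssim N\pi$. Since $\chi_k=1$ forces $|k-l|\lesssim N$, we also have $\sum_k\pi(i-k)\pi(k-i')\chi_k\lesssim h\,\pi(i-l)\pi(i'-l)$. It follows that
$$\omega*\omega\lesssim\varrho\,\omega,\qquad\sum_k\omega(i-k)\Omega_l(k,i')\lesssim\varrho\,\Omega_l(i,i').\tag{A.10}$$
Say that a matrix $B$, with entries depending on $w$, has *order* $k$ if for every finite $v$
$$\|B_{ii'}\|_v\le C_v\varrho^{k-1}\omega(i-i'),\qquad\theta_{v,l}(B_{ii'})\le C_v\varrho^{k-1}\Omega_l(i,i').$$
The matrix $A$ has order one, by equivalence of moments for Gaussian quadratic forms. Transposition preserves order. By (A.10) and Hölder's inequality, orders add under multiplication.

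Let $\mathcal L$ retain the strictly lower triangle of a matrix and half of its diagonal. Define an approximate Cholesky factor by
$$B_0=0,\qquad B_{k+1}=\mathcal L(A-B_kB_k^\top),\qquad R_k=B_kB_k^\top-B_{k-1}B_{k-1}^\top.$$
By induction, $B_k$ has order one, $B_k-B_{k-1}$ has order $k$, and $R_k$ has order $k+1$. Row $i$ of $B_k$ is a shift-invariant function of $(w_l)_{l<i}$, and
$$(I+B_k)(I+B_k)^\top=I+A+R_k.$$
Fix $k$ with $n\varrho^k\to0$, and write $B=B_k$ and $R=R_k$.

The matrix $\mathbb ER$ is symmetric Toeplitz with entries $O(\varrho^k\omega)$. Consider the lower triangular Toeplitz matrices with $\sup_u|B'_{u,0}|/\omega(u)\le1$. By (A.10), the map $B'\mapsto\mathcal L(-\mathbb ER-B'B'^\top)$ is a contraction of this set. Its fixed point satisfies $(I+B')(I+B')^\top=I-\mathbb ER$. Now define
$$x=w+(I+B)z+(I+B')z'.\tag{A.11}$$
This process is causal, centred and strictly stationary. Given $w$,
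$$x-w\sim N(0,\,2I+A+R-\mathbb ER).$$
Since $\mathbb EA=\lambda^2hI$, its covariance is exactly $(3+\lambda^2h)I$. By (A.3), its law on $n$ observations is within $O(n\varrho^k)=o(1)$ of $\mathbb Q$.

It remains to check condition 2. Let $l<i$. Resampling $z_l$ or $z_l'$ changes $x_i$ in $L^q$ by
$$O\{\omega(i-l)\}=O\{(N+i-l)^{-\tau}\}.$$
Resampling $w_l$ changes it by a conditionally Gaussian variable whose $L^q$ norm is at most a constant times
$$\Big\{\sum_{i'}\Omega_l(i,i')^2\Big\}^{1/2}\lesssim\lambda^2\sqrt N\,\chi_i+\lambda^2\sqrt h\,\pi(i-l).$$
The second term is again $O\{(N+i-l)^{-\tau}\}$. The first is nonzero only when $i-l\asymp h$, and $\lambda^2\sqrt N\le\lambda\lesssim h^{-\tau}$.

Thus (A.11) is a white noise in $\mathcal P(d,\tau)$. This proves part 3, and with it the remaining case of part 2. ∎

### A.5 Proof of Theorem 4.2

Take $r=n^{-\kappa_1}$ and define $c,h$ from it as before. Since $\beta+1/(2d)<2$, we have $\kappa_1\{\beta+1/(2d)\}<1$, so $h=o(N)$. Steps one to three of Section A.4 involve only Gaussian series and give the lower bound.

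For the upper bound, the terms involving $M$ are absent from $\Delta$ when $p=0$. Hence $\Delta^2\lesssim r$, and the bounds on $c^{-1}\sum_b\langle\mu_b,\mu_b'\rangle$ in and after (A.7) remain valid.

Write $Y_{b,j}=x^\top B_{bj}x$ and $Y'_{b,j}=x^\top B'_{bj}x$. These symmetric matrices are mutually orthogonal, with operator norms and squared Frobenius norms at most $1/N$. The matrix $\Sigma=\operatorname{Cov}(x)$ has bounded operator norm. Its block linking the supports of $B_{bj}$ and $B'_{bj}$ has Frobenius norm $O(N^{1-\tau})$.

By Wick's formula, $\mathbb ET$ differs from $c^{-1}\sum_b\langle\mu_b,\mu_b'\rangle$ by $O(hN^{-2\tau})$. For $D_2$ this is $O(h^{1-2\tau})=O(r)$. For $D_1$ it is $O(N^{-2})=O(r)$, because $d\ge1/2$.

The variable $T-\mathbb ET$ is the sum of Wick polynomials of degrees four and two, with kernels
$$\frac1c\sum_{b,j}B_{bj}\otimes B'_{bj},\qquad\frac1c\sum_{b,j}\big(\mu'_{bj}B_{bj}+\mu_{bj}B'_{bj}+4B_{bj}\Sigma B'_{bj}\big).$$
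Their variances are bounded by constants times the squared Frobenius norms of the kernels. Therefore
$$\operatorname{Var}T\lesssim\frac h{cN^2}+\frac{S+r}{n}+\frac{h^2}{cN^{2+2\tau}}\lesssim r(S+r).$$
The proof ends as in Section A.3. ∎

### A.6 Proof of Theorem 4.4

Fix $c\in\mathcal C$ and $j\le J_c$, and write $M=M_c$ and $s=s_c$. Then
$$M\asymp s^{-3/4}\gtrsim n^{3/5},\qquad j\lesssim M^{1/3},\qquad j/M\lesssim\sqrt s/\log^2n,\qquad(M/n)^2\lesssim\sqrt s/c.\tag{A.12}$$

**Lemma A.3.** *Let $W$ be the lag $j$ sample PACF of a segment, and $\bar\rho$ the average of $\rho_j(i/n)$ over it. Obtain $W^*$ by resampling all innovations that precede its stretch. Then*
$$|\mathbb EW-\bar\rho|\lesssim\sqrt s/\log^2n,\qquad\|W-\mathbb EW\|_4\lesssim M^{-1/2},\qquad\mathbb E|W-W^*|\lesssim M^{5/6-\tau}+M^{-2}.$$

*Proof.* Fix a time $t$ in the segment, and let $\gamma=(\gamma(t,k))_{0\le k\le j}$. Write $\mathsf T(\cdot)$ for the symmetric Toeplitz matrix of a vector, and $\Theta=\mathsf T(\gamma)^{-1}$. Then $\rho_j(t)=F(\gamma):=-\Theta_{0j}/\Theta_{00}$.

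The first and last columns of $\Theta$ consist of prediction coefficients divided by $\sigma_j^2$. By the Levinson recursion, their $\ell^1$ norms are $O\{\prod_k(1+|\rho_k|)\}$. This is $O(1)$ by part 3 of Lemma 2.2.

Call $e$ *small* if $\|\mathsf T(e)\|_{\rm op}\le1/(2L)$. For small $e$, the matrix $\tilde\Theta=\mathsf T(\gamma+e)^{-1}$ has norm at most $2L$, and
$$\tilde\Theta=\Theta-\Theta\mathsf T(e)\Theta+\Theta\mathsf T(e)\tilde\Theta\mathsf T(e)\Theta.$$
Since $|\mathsf T(e)y|\le2|e||y|_1$, it follows that
$$F(\gamma+e)=F(\gamma)+\ell^\top e+O(|e|^2),\qquad|\ell|_1\lesssim1.\tag{A.13}$$
Also $|F(\gamma+e)-F(\gamma+e')|\lesssim|e-e'|_1$ when $e$ and $e'$ are both small.

Take $e=\hat\gamma-\gamma$, and let $\bar\gamma$ be the segment average of $\gamma(i/n,\cdot)$. By (A.1) and Definition 2.1,
$$\|\hat\gamma_k-\mathbb E\hat\gamma_k\|_{12}\lesssim M^{-1/2},\qquad|\mathbb E\hat\gamma_k-\bar\gamma_k|\lesssim j/M,\qquad|\bar\gamma-\gamma|\lesssim M/n.$$
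Thus $\|e\|_{12}\lesssim\sqrt{j/M}+M/n\lesssim M^{-1/3}$. If $e$ is not small, then $|e|\gtrsim j^{-1/2}\gtrsim M^{-1/6}$, which has probability $O(M^{-2})$. Since $|W|\le1$,
$$|W-\rho_j(t)-\ell^\top e|\lesssim|e|^2+1\{e\text{ is not small}\}.$$
This gives the fourth-moment bound.

Next apply (A.13) to the small vectors $\gamma(i/n,\cdot)-\gamma$ and average. This gives $\bar\rho=\rho_j(t)+\ell^\top(\bar\gamma-\gamma)+O\{(M/n)^2\}$. Hence $|\mathbb EW-\bar\rho|\lesssim j/M+(M/n)^2$, and (A.12) gives the first bound.

Finally, $\mathbb E|\hat\gamma-\hat\gamma^*|_1\lesssim jM^{1/2-\tau}$ by (A.1). The Lipschitz property gives the last bound. ∎

Use independent resampling copies for different stretches, and suppress the index $j$. The resulting $Y_b^*,Y_b'^*$ are independent, with the same means $\mu_b,\mu_b'$ as $Y_b,Y_b'$. Each averages a number of independent terms of order $N/M$, so its centred $L^4$ norm is $O(N^{-1/2})$. Put
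$$U_b^*=Y_b^*Y_b'^*,\qquad\sigma=\sqrt c/N\asymp cs,\qquad\sigma_0=\sigma/\log n.$$
All the $Y$'s lie in $[-1,1]$, so Lemma A.3 gives
$$\sum_{j\le J_c}\frac{\mathbb E\sum_b|U_b-U_b^*|}{\sigma_0}\lesssim M^{5/3}(M^{5/6-\tau}+M^{-2})\log n.$$
This is polynomially small because $\tau>5/2$. Hence, with probability $1-o(1)$,
$$\sum_b|U_b-U_b^*|\le\sigma_0/\log^3n\qquad\text{for all }c\in\mathcal C,\ j\le J_c.\tag{A.14}$$

*Part 1.* Suppose $\rho_j\equiv0$. Put $\zeta_b=U_b^*-\mu_b\mu_b'$ and $V^2=\sum_b\zeta_b^2+\sigma_0^2$. Lemma A.3 gives $\sum_b|\mu_b\mu_b'|\lesssim\sigma_0/\log^3n$ and $\|\zeta_b\|_3\lesssim1/N$. On (A.14), the event $Z_{j,c}>z_j$ therefore implies
$$\sum_b\zeta_b/V>z_j':=z_j-O\{(1+z_j)/\log^3n\}.$$

We use Theorem 2.3 of Jing et al. (2003). For independent centred variables $X_i$, set $\mathsf d^3=(\sum\mathbb EX_i^2)^{3/2}/\sum\mathbb E|X_i|^3$. Then, with an absolute implied constant,
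$$P\Big\{\sum X_i\ge z\Big(\sum X_i^2\Big)^{1/2}\Big\}=\{1-\Phi(z)\}\big[1+O\{(1+z)^3/\mathsf d^3\}\big],\qquad0\le z\le\mathsf d.$$
Apply this to the $\zeta_b$ together with $c$ independent random signs, each multiplied by $1/(N\log n)$. The total sum of squares is $V^2$, and $\mathsf d^3\gtrsim\sqrt c/\log^3n$ exceeds every power of $\log n$. The sum of the signs is independent of the $\zeta_b$ and is nonnegative with probability at least $1/2$. Since $z_j^2\lesssim\log n$,
$$P\Big(\sum_b\zeta_b/V>z_j'\Big)\le2\{1-\Phi(z_j)\}\{1+o(1)\}=\frac{\alpha\{1+o(1)\}}{|\mathcal C|j(j+1)},$$
uniformly in $j$ and $c$. Summing proves part 1.

*Part 2.* Let $j$ satisfy (4.1), and write $S=\int\rho_j^2$ and $r=r_{n,j}(d)$. Part 3 of Lemma 2.2 forces $j\le n$, so $\Lambda_j\lesssim\log n$. Let $c$ be the largest power of two not exceeding $r^{-1/(2d)}$. Then $c\in\mathcal C$, $c$ grows polynomially, and
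$$c^{-2d}\asymp r\asymp s\sqrt{\Lambda_j}.$$
Since $S\gtrsim s$ and $2\tau-1>4$, the same part of Lemma 2.2 gives $j\le J_c$.

For large $K$, Lemmas A.1 and A.3 give
$$\sum_b\mu_b\mu_b'\ge cS/4,\qquad\sum_b(\mu_b^2+\mu_b'^2)\lesssim cS,\qquad\max_b(\mu_b^2+\mu_b'^2)\lesssim S^{2d/(2d+1)}.$$
Also $\operatorname{Var}(\sum_bU_b^*)\lesssim\sigma^2+cS/N=o(c^2S^2)$. With (A.14), the numerator of $Z_{j,c}$ exceeds $cS/5$ with probability tending to one.

For the denominator, write $U_b^*=(Y_b^*-\mu_b)(Y_b'^*-\mu_b')+Q_b$. The sum of squares of the centred products has mean $O(\sigma^2)$ and variance $O(\sigma^4/c)$. Moreover
$$\frac{\mathbb E\sum_bQ_b^2}{c^2S^2}\lesssim\frac1{nS}+\frac1{cS^{1/(2d+1)}},$$
which is polynomially small. So, with probability tending to one, the denominator is at most $C\sigma+o(cS/\sqrt{\Lambda_j})$.

Since $cS\gtrsim K\sigma\sqrt{\Lambda_j}$, we obtain $Z_{j,c}\gtrsim K\sqrt{\Lambda_j}$. This exceeds $z_j\lesssim\sqrt{\Lambda_j}$ for large $K$, which proves part 2. Part 3 follows from parts 1 and 2. ∎

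### A.7 Proof of Theorem 4.5

Let $\Lambda=\Lambda_J$. Let $\mathcal K$ be the set of pairs $\kappa=(j,c)$ such that $J\le j<2J$ and $c$ is a power of two of the form $(n/\sqrt\Lambda)^{2/(4d+1)}$ with $d\in[d_1,d_2]$. Then $|\mathcal K|\asymp J\log n=e^\Lambda$.

For each pair, use the prior (A.8) with $H=\{j\}$, $N=n/c$ and
$$\lambda^2=\varepsilon\sqrt{c\Lambda}/n=\varepsilon c^{-2d},\qquad0<\varepsilon<1/2.$$
Compare (A.8) with the Gaussian series
$$G(t,\mathcal F_i)=\sqrt3\sum_{k\ge0}\{a_j(t)/3\}^kw_{i-kj}.$$
This series has the single nonzero PACF $\rho_j=a_j/3\in\mathcal H(d,L)$. It belongs to $\mathcal P(1,\tau)$ because $\lambda j^\tau\to0$ and $\lambda c\lesssim1$. By step one of Section A.4, $\int\rho_j^2\gtrsim\varepsilon r_{n,j}(d)$ with prior probability tending to one.

The covariance matrices of the two series differ by $O(\sqrt n\,\lambda^2)=o(1)$ in Frobenius norm. By (A.3) and step two of Section A.4, it suffices to show that the average of the laws (A.9), with matrices $A_\kappa$, is within $O(\sqrt\varepsilon)+o(1)$ of $w+z+z'$.

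For $i\ne i'$, we have $\mathbb E\,w_{i-j}w_{i'-j}w_{i-j'}w_{i'-j'}=1_{j=j'}$. Hence
$$\mathbb E\operatorname{tr}(A_\kappa A_{\kappa'})\lesssim\varepsilon^2\Lambda\Big\{n^{-3/5}+1_{j=j'}\sqrt{\frac{\min(c,c')}{\max(c,c')}}\Big\},\qquad\sum_{\kappa'}\mathbb E\operatorname{tr}(A_\kappa A_{\kappa'})\lesssim\Lambda.$$
Call $\kappa$ *good* if $\operatorname{tr}A_\kappa^2\le\varepsilon\Lambda$ and $\|A_\kappa\|_{\rm op}\le1$. This depends only on $w$. We have $\|A_\kappa\|_{\rm op}\lesssim\lambda^2N\max_{|l|\le n}w_l^2$, and $\lambda^2N$ is polynomially small. By Markov's inequality, each $\kappa$ is good with probability $1-O(\varepsilon)-o(1)$.

Let $\mathsf L_\kappa$ be the likelihood ratio of $N(0,2I+A_\kappa)$ to $N(0,2I)$. The matrices $A_\kappa$ are positive semidefinite. For good $\kappa,\kappa'$, under the null,
$$\mathbb E(\mathsf L_\kappa\mathsf L_{\kappa'}\mid w)=\det(I-A_\kappa A_{\kappa'}/4)^{-1/2}\le e^{\operatorname{tr}(A_\kappa A_{\kappa'})}\le1+e^{\varepsilon\Lambda}\operatorname{tr}(A_\kappa A_{\kappa'}).$$
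Therefore $\bar{\mathsf L}=|\mathcal K|^{-1}\sum_{\kappa\text{ good}}\mathsf L_\kappa$ satisfies
$$\mathbb E\bar{\mathsf L}^2\le1+O(\Lambda e^{\varepsilon\Lambda-\Lambda})=1+o(1),\qquad\mathbb E\bar{\mathsf L}\ge1-O(\varepsilon)-o(1).$$
So $\mathbb E|\bar{\mathsf L}-1|\lesssim\sqrt\varepsilon+o(1)$, and the omitted terms have total mass $O(\varepsilon)+o(1)$. Taking $\varepsilon$ small completes the proof. ∎
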